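# Shelling the coset poset one coset at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodroofe proved that the coset poset of a finite group is shellable, or sequentially Cohen–Macaulay, exactly when the group is supersolvable with elementary abelian Sylow subgroups. We give a short proof of both directions. The shelling is built by adding cosets one at a time, with no labeling. The converse is a single retraction argument, which treats all minimal counterexamples together.

## 1. Introduction

All groups, posets and complexes are finite. The *coset poset* $\mathcal C(G)$ is the set of cosets $Hx$ of proper subgroups $H<G$, ordered by inclusion. We identify a poset with its simplicial complex of chains.

**Theorem** (Woodroofe [W1]; (1)⇔(2)⇔(3) is due to P. Hall [H]). *For a finite group $G$ the following are equivalent.*

1. *$G$ is supersolvable and all its Sylow subgroups are elementary abelian.*
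2. *$G$ is complemented: for each $H\le G$ there is $L\le G$ with $H\cap L=1$ and $HL=G$.*
3. *$G$ is a subgroup of a direct product of groups of squarefree order.*
4. *$\mathcal C(G)$ is shellable (purity is not assumed).*
5. *$\mathcal C(G)$ is homotopy Cohen–Macaulay.*
6. *$\mathcal C(G)$ is sequentially Cohen–Macaulay over some field.*
7. *$\mathcal C(G)$ is Cohen–Macaulay over some field.*

### Previous proofs

In [W1], shellability is proved by embedding $G$ in a product as in (3) and building a dual EL-labeling from echelon forms of Sylow subgroups. The simplest earlier proof that I know is Woodroofe's second one [W2, Theorem 4.8]. It fixes a chief series with complements and attaches signs to the supersolvable labeling of the subgroup lattice. It then verifies the EL conditions and invokes Björner's theorem that an EL-labeling gives a shelling. Balodi and Palcoux [BP] use a similar signed labeling for Boolean intervals of groups.

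For the converse I know only the proof in [W1]. It treats $p$-groups and minimal non-supersolvable groups separately, the latter by a five-step analysis of chief factors and maximal chains. It uses Brown's computation of the homotopy type of $\mathcal C(G)$ for solvable $G$ [Br], Iwasawa's theorem on graded subgroup lattices, and the solvability of minimal non-supersolvable groups.

### What is new

The contribution is a simpler proof of each direction.

* **Shellability.** If $G=N\rtimes K$ with $|N|$ prime, the cosets of $G$ can be added in an order such that each is attached along a copy of $\mathcal C(K)$ or of a vertex star in $\mathcal C(K)$ (Proposition 2). This one observation gives shellability, purity and nonzero top homology. No labeling and no theory of supersolvable lattices is needed.
* **The converse.** For any minimal group failing (1), the top-dimensional part of the coset poset retracts onto the coset poset of a proper quotient satisfying (1). The first direction then supplies homology in too low a degree (Proposition 6). Neither the case division nor the three theorems just listed are needed.

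Hall's equivalences also follow in a few lines, so we prove them too. The argument does not produce an EL-labeling, which is an additional conclusion of [W1, W2].

Several ideas are borrowed. Lemma 1(b) is the step behind Provan and Billera's vertex decompositions [PB]. Comparing $\mathcal C(G)$ with $\mathcal C(G/N)$ and attaching the remaining cosets as cones was used to study homotopy types by Brown [Br] and Ramras [R]. Our Euler characteristic recursion is a case of Brown's formula. Examining the top-dimensional part of a minimal counterexample is Woodroofe's idea [W1]. The use of Burnside's theorem in Lemma 5 is a standard argument.

## 2. Conventions and standard facts

A *shelling* is an order $F_1,\dots,F_t$ of the facets such that, for all $i<j$, there are $k<j$ and $x\in F_j$ with

$$F_i\cap F_j\subseteq F_k\cap F_j=F_j\setminus\{x\}.\tag{S}$$

The *star* of a face is the subcomplex generated by the facets containing it. The *pure $i$-skeleton* of $\Delta$ is the subcomplex generated by its $i$-dimensional faces. We write $\Delta^{\rm top}$ for the pure $(\dim\Delta)$-skeleton and $\tilde\chi$ for the reduced Euler characteristic. The coset poset of the trivial group gives the complex $\{\emptyset\}$. It is pure and shellable, has dimension $-1$, and has $\tilde\chi=-1$.

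A complex is *Cohen–Macaulay* over a field if the link of each face, including the empty face, has no reduced homology below its dimension. It is *homotopy Cohen–Macaulay* if each link is homotopy equivalent to a wedge of spheres of its own dimension. It is *sequentially Cohen–Macaulay* if all its pure skeleta are Cohen–Macaulay. The implications (5)⇒(7)⇒(6) are standard and hold for all complexes; see [Bj, §11] and [S, §III.2].

Beyond elementary group theory and topology, we use four textbook results.

* **(A)** A pure shellable $d$-dimensional complex is homotopy equivalent to a wedge of $|\tilde\chi|$ spheres of dimension $d$ [BW, Theorem 4.1].
* **(B)** If $f:P\to P$ is an order-preserving map of a poset with $f(x)\ge x$ for all $x$, then $P\simeq f(P)$ [Bj, Corollary 10.12].
* **(Gaschütz)** An abelian normal $p$-subgroup of $G$ that has a complement in a Sylow $p$-subgroup has a complement in $G$ [KS, 3.3.2].
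* **(Burnside)** A Sylow subgroup that is central in its normalizer has a normal complement [KS, 7.2.1].

The following lemma is well known.

**Lemma 1.**

(a) *If $\Delta$ is shellable, so are its stars, its links and $\Delta^{\rm top}$.*

(b) *Let $L\subseteq\Delta$ be pure shellable complexes of dimensions $d-1$ and $d$, and let $v$ be a new vertex. The complex $\Delta\cup(v*L)$, obtained by attaching a cone along $L$, is pure and shellable of dimension $d$. Its reduced Euler characteristic is $\tilde\chi(\Delta)-\tilde\chi(L)$.*

*Proof.* (a) In (S) we have $F_k\supseteq F_i\cap F_j$. We also have $|F_k|\ge|F_j|$, since $F_k\not\subseteq F_j$. So a shelling restricts to a shelling of the facets containing a face $\sigma$, and to one of the facets of largest size. Deleting $\sigma$ from the former shells the link.

(b) List the facets of $\Delta$ in shelling order, followed by the sets $F\cup\{v\}$, where $F$ runs through a shelling of $L$. For two old facets or two new facets, (S) is inherited. For an old facet and a new facet $F\cup\{v\}$, take $x=v$ and let $F_k$ be any facet of $\Delta$ containing $F$. The new faces are the sets $\tau\cup\{v\}$ with $\tau\in L$, which gives the formula for $\tilde\chi$. ∎

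## 3. The shelling

**Proposition 2.** *Let $G=N\rtimes K$ with $|N|$ prime. Suppose $\mathcal C(K)$ is pure and shellable of dimension $d-1$, with $\tilde\chi\neq0$. Then $\mathcal C(G)$ is pure and shellable of dimension $d$, with $\tilde\chi\ne0$.*

*Proof.* Let $\pi:G\to K$ be the projection. As $|N|$ is prime, each coset $X=Hx$ is of one of two kinds.

* $X$ is *thick* if $N\le H$. The thick cosets are exactly the sets $\pi^{-1}(Z)$, where $Z$ is a coset in $K$.
* $X$ is *thin* if $N\cap H=1$. Then $H\cong\pi(H)$, so $\pi$ maps the poset of cosets inside $X$ isomorphically onto the poset of cosets inside $\pi(X)$.

Start with the cosets contained in $K$, including $K$ itself. They form a cone over $\mathcal C(K)$, which is pure and shellable of dimension $d$ and has $\tilde\chi=0$. Add the other proper cosets one at a time, breaking ties arbitrarily:

> first the thick cosets, from largest to smallest;
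> then the remaining thin cosets, from smallest to largest.

Adding $X$ attaches a cone along the poset $L_X$ of earlier cosets comparable with $X$. Put $Y=\pi(X)$.

*Suppose $X$ is thick.* The earlier cosets below $X$ are the cosets $Z\subseteq X\cap K=Y$. Every proper coset above $X$ is thick and larger, hence earlier. These are the cosets $\pi^{-1}(Z)$ with $Y\subsetneq Z\subsetneq K$.

*Suppose $X$ is thin.* Every coset below $X$ is thin and smaller, hence earlier. These correspond under $\pi$ to the cosets $Z\subsetneq Y$. Since $X\not\subseteq K$, the earlier cosets above $X$ are just the thick ones. These are the cosets $\pi^{-1}(Z)$ with $Y\subseteq Z\subsetneq K$.

In both cases $\pi$ is a poset isomorphism

$$L_X\;\cong\;\{Z\in\mathcal C(K): Z\subseteq Y\text{ or }Z\supseteq Y\}.$$

The right side is the star of the vertex $Y$ in $\mathcal C(K)$ if $Y\neq K$, and is all of $\mathcal C(K)$ if $Y=K$. Either way it is pure and shellable of dimension $d-1$. By Lemma 1(b), the complex remains pure and shellable of dimension $d$ at every step.

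A vertex star is a cone, so it has $\tilde\chi=0$. Hence $\tilde\chi(\mathcal C(G))=-c\,\tilde\chi(\mathcal C(K))$, where $c$ counts the added cosets with $\pi(X)=K$. The cosets $Kn$ with $1\ne n\in N$ are among these, so $c>0$. ∎

Call a group *good* if it satisfies (1). Subgroups, quotients and direct products of good groups are good.

**Lemma 3.** *A group $G\ne1$ is good if and only if $G=N\rtimes K$ with $|N|$ prime and $K$ good.*

*Proof.* A nontrivial supersolvable group has a normal subgroup $N$ of prime order $p$. If $G$ is good, then $N$ has a complement in a Sylow $p$-subgroup, which is a vector space. By Gaschütz it has a complement $K$ in $G$.

Conversely, let $G=N\rtimes K$ with $|N|=p$ and $K$ good. Then $G$ is supersolvable. For $q\ne p$, a Sylow $q$-subgroup of $K$ is one of $G$. A Sylow $p$-subgroup $S$ of $K$ centralizes $N$, since $|\mathrm{Aut}\,N|=p-1$. So $N\times S$ is an elementary abelian Sylow $p$-subgroup of $G$. ∎

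Let $\Omega(G)$ be the number of prime factors of $|G|$, counted with multiplicity. Induction from the trivial group, using Lemma 3 and Proposition 2, together with (A), gives the following.

**Corollary 4.** *If $G$ is good, then $\mathcal C(G)$ is pure and shellable of dimension $\Omega(G)-1$. Its reduced homology in that degree is nonzero over every field.* ∎

## 4. The obstruction

Call a group *critical* if it is not good but all its proper subgroups are good. Every group that is not good has a critical subgroup. Every quotient of a critical group is good or critical.

**Lemma 5.** *Let $N$ be a minimal normal subgroup of a critical group $G$. Then $N$ is proper, abelian, and contained in every subgroup of prime index.*

*Proof.* Suppose $G$ is simple. Let $p$ be the least prime dividing $|G|$, and let $S$ be a Sylow $p$-subgroup. Groups of prime order are good, so $S\ne G$. Thus $H=N_G(S)$ is proper, and hence good. It follows that $S$ is an $\mathbb F_p$-vector space on which $H$, being supersolvable, acts by triangular matrices.

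Since $|H|$ is coprime to $p-1$, all diagonal entries are $1$. So $H/C_H(S)$ is a $p$-group. It is trivial, because $C_H(S)$ contains the Sylow subgroup $S$. Burnside's theorem now contradicts simplicity.

Hence $N$ is proper. It is therefore solvable and, being minimal normal, abelian. Suppose a subgroup $K$ of prime index does not contain $N$. Then $G=NK$. The subgroup $N\cap K<N$ is normalized by $N$ and by $K$, so it is trivial. Thus $G=N\rtimes K$ with $|N|$ prime, and $G$ is good by Lemma 3. This is a contradiction. ∎

**Proposition 6.** *If $G$ is critical, then over every field $\mathcal C(G)^{\rm top}$ has nonzero reduced homology below its dimension.*

*Proof.* For any group $G$, let $\mathcal P(G)$ be the poset of cosets $Hx$ such that $H$ is contained in a subgroup of prime index.

Let $G$ be critical, and take $N$ as in Lemma 5. By that lemma, $X\mapsto NX$ maps $\mathcal P(G)$ to itself, with image isomorphic to $\mathcal P(G/N)$. So $\mathcal P(G)\simeq\mathcal P(G/N)$ by (B). The group $G/N$ is nontrivial, and is good or critical. If it is critical, repeat the step. We reach a good proper quotient $Q\ne1$ with

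$$\mathcal P(G)\simeq\mathcal P(Q)=\mathcal C(Q).$$

The equality holds because maximal subgroups of a supersolvable group have prime index. Put $n=\Omega(G)$. By Corollary 4, $\mathcal P(G)$ is nonempty and has nonzero reduced homology in degree $\Omega(Q)-1<n-1$.

It remains to see that $\mathcal P(G)$ is $\mathcal C(G)^{\rm top}$ and has dimension $n-1$. By Lagrange's theorem, a chain in $\mathcal C(G)$ has at most $n$ elements. If it has $n$, its largest element is a coset of a subgroup of prime index, so the chain lies in $\mathcal P(G)$. Conversely, a maximal chain of $\mathcal P(G)$ consists of a coset $Mx$, with $M$ of prime index, and a translate of a maximal chain of $\mathcal C(M)$. Since $M$ is good, this chain has $1+\Omega(M)=n$ elements by Corollary 4. ∎

## 5. Proof of the theorem

**(1) implies (4)–(7).** By Corollary 4, $\mathcal C(G)$ is pure and shellable. So are its links, by Lemma 1(a). Now (A) gives (5), and hence (7) and (6).

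**Each of (4)–(7) implies (1).** Suppose $G$ is not good. It suffices to rule out (4) and (6). Let $H\le G$ be critical. Let $\sigma$ be a maximal chain of proper subgroups of $G$ containing $H$, so that $\sigma=\emptyset$ if $H=G$. Every coset containing $H$ is a subgroup, so the link of $\sigma$ in $\mathcal C(G)$ is $\mathcal C(H)$.

Under (4), $\mathcal C(H)^{\rm top}$ is pure and shellable by Lemma 1(a). Under (6), it is a link in a Cohen–Macaulay complex, namely the link of $\sigma$ in the pure $(\dim\mathcal C(H)+|\sigma|)$-skeleton of $\mathcal C(G)$. In either case, over some field, it has no reduced homology below its dimension. This contradicts Proposition 6.

This completes the proof of Woodroofe's part of the theorem. Hall's part follows from the same two lemmas on groups.

**(1) implies (2) and (3).** Use induction on $|G|$, the trivial group being clear. Write $G=N\rtimes K$ as in Lemma 3, with $|N|=p$ and projection $\pi$.

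For $H\le G$, let $L$ be a complement of $\pi(H)$ in $K$. Then $H\cap NL\le N$. Comparing orders, $L$ is a complement of $H$ if $N\le H$, and $NL$ is one otherwise. This gives (2).

The subgroup $D=C_K(N)$ is normal in $G$ and meets $N$ trivially, so $G$ embeds in $K\times G/D$. The group $K/D$ is good and is cyclic of order dividing $p-1$. Hence $|G/D|=p\,|K/D|$ is squarefree, and induction applied to $K$ gives (3).

**Each of (2) and (3) implies (1).** Subgroups of complemented groups are complemented, by Dedekind's law. Goodness passes to direct products and subgroups. So it suffices to show that a critical group $G$ is neither complemented nor of squarefree order.

Take $N$ as in Lemma 5. If $G$ is complemented, choose a complement to a subgroup of $N$ of prime order. If $|G|$ is squarefree, then $N$ is a Sylow subgroup of prime order, and Gaschütz provides a complement to $N$. In either case we have a subgroup of prime index not containing $N$, contrary to Lemma 5. ∎

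## References

[BP] M. Balodi and S. Palcoux, *On Boolean intervals of finite groups*, arXiv:1604.06765.

[Bj] A. Björner, *Topological methods*, in Handbook of Combinatorics, Elsevier, 1995, 1819–1872.

[BW] A. Björner and M. L. Wachs, *Shellable nonpure complexes and posets. I*, Trans. Amer. Math. Soc. 348 (1996), 1299–1327.

[Br] K. S. Brown, *The coset poset and probabilistic zeta function of a finite group*, J. Algebra 225 (2000), 989–1012.

[H] P. Hall, *Complemented groups*, J. London Math. Soc. 12 (1937), 201–204.

[KS] H. Kurzweil and B. Stellmacher, *The Theory of Finite Groups: An Introduction*, Springer, 2004.

[PB] J. S. Provan and L. J. Billera, *Decompositions of simplicial complexes related to diameters of convex polyhedra*, Math. Oper. Res. 5 (1980), 576–594.

[R] D. A. Ramras, *Connectivity of the coset poset and the subgroup poset of a group*, J. Group Theory 8 (2005), 719–746; arXiv:math/0210001.

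[S] R. P. Stanley, *Combinatorics and Commutative Algebra*, 2nd ed., Birkhäuser, 1996.

[W1] R. Woodroofe, *Shelling the coset poset*, J. Combin. Theory Ser. A 114 (2007), 733–746; arXiv:math/0306346.

[W2] R. Woodroofe, *Cubical convex ear decompositions*, Electron. J. Combin. 16(2) (2009), R17; arXiv:0709.2793.
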